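\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title[Wahl's local cohomologies for rational double points]
{A uniform evaluation of Wahl's local cohomologies for rational double points}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 14B05, 14G17; Secondary 14B15, 14J17.}

\keywords{Rational double points, Wahl's vanishing theorems,
Cartier operator, Tjurina number, equivariant resolutions.}

\begin{abstract}
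Let $X$ be the minimal resolution of a rational double point over an
algebraically closed field of characteristic $p\geq 0$, with exceptional
divisor $E$ and sheaf of logarithmic derivations $S_X$.
Hirokado proved that $H^1(S_X)$ injects into $H^1(X\setminus E,S_X)$ and
determined the dimensions of $H^1_E(S_X)$ and
$H^1_E(S_X\otimes\cO_X(E))$, by constructing equisingular families and
non-liftable derivations type by type.
We give a short proof which needs none of these constructions.
The injectivity comes from an induction on pole order with the Cartier
operator. Riemann--Roch then gives the sum of the two dimensions, and the
Cartan matrix modulo $p$ gives their difference.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Two of the vanishing theorems in Wahl's paper \cite{Wahl75} of 1975 concern
rational double points and depend on the characteristic.
Let $(\Spec R,\mathfrak m)$ be a rational double point over an algebraically
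closed field $k$ of characteristic $p\geq 0$.
Write $X\to\Spec R$ for its minimal resolution,
$E=E_1+\dots+E_\ell$ for the reduced exceptional divisor, and
$S_X=\Theta_X(-\log E)$ for the sheaf of derivations which preserve the ideal
of $E$. We abbreviate $\cF\otimes\cO_X(mE)$ to $\cF(mE)$.

\medskip
\noindent
{\bf Theorems C and D} (Wahl).
{\it If $p$ is very good, then $H^1_E(S_X)=0$.
If $p$ is good, then $H^1_E(S_X(E))=0$.}
\medskip

Here $p$ is good unless $p=2$ for type $D$, $p\in\{2,3\}$ for types $E_6$ and
$E_7$, or $p\in\{2,3,5\}$ for type $E_8$. It is very good if it is good and,
for type $A_n$, does not divide $n+1$.

Hirokado \cite{Hirokado19} computed both groups for every member of Artin's
list \cite{Artin77}. He also showed that
$H^1(S_X)\to H^1(X\setminus E,S_X)$ is injective, which settles
\cite[(5.18.2)]{Wahl75} for rational double points.
His proof takes an upper bound from Artin's theory of simultaneous resolution
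\cite{Artin74}. For each singularity left open by Wahl, the bound is then shown
to be attained by exhibiting enough equisingular families and enough
derivations that do not lift to $X$.
The results are used, for example, in \cite{Kawakami24} and \cite{MS22}.

In this article we derive Hirokado's theorems from a single statement.
Let $\tau$ be the Tjurina number of $R$, and let $\delta$ be the corank of the
matrix $(E_i\cdot E_j)$ regarded as a matrix over $k$.

\medskip
\noindent
{\bf Theorem~\ref{theorem:main}}\ {\it
For every rational double point, in every characteristic, the following hold.
\begin{itemize}
\item[{\rm i)}] The restriction $H^1(S_X)\to H^1(X\setminus E,S_X)$ is
injective.
\item[{\rm ii)}] $\dim_kH^1_E(S_X(E))=(\tau-\ell-\delta)/2$.
\item[{\rm iii)}] The natural map
$H^0(X\setminus E,\Theta_X)/H^0(X,\Theta_X)\to H^1_E(S_X)$ is an isomorphism,
and both sides have dimension $(\tau-\ell+\delta)/2$.
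\end{itemize}}
\medskip

Substituting the values of $\tau$ and $\delta$ gives the two main theorems of
\cite{Hirokado19}, which appear below as Theorem~\ref{theorem:odd} ($p\neq2$)
and Theorem~\ref{theorem:two} ($p=2$). Theorems C and D follow as well.
Recall that $X$ is called equivariant if every derivation of $R$ lifts to $X$.
Since $\tau-\ell\geq\delta\geq0$ by ii), assertion iii) gives the following.

\begin{corollary}
The minimal resolution of a rational double point is equivariant if and only if
$\tau=\ell$.
\end{corollary}

The main step is to prove i) first and directly, instead of obtaining it at the
end from a count of dimensions. For $p>0$ the argument is the same for all
types. We use neither deformation theory nor Theorems C and D. From the
classification we take only the existence of a polynomial equation and the
values of $\tau$.

The tools have the following precedents.
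Proposition~\ref{prop:sum} is the equality case of Hirokado's upper bound.
We prove it by compactifying and applying Riemann--Roch, a method used over
$\mathbb C$ by Laufer \cite{Laufer77} and Wahl \cite{Wahl81}.
That the Cartier operator lowers the order of poles is contained in Hara's work
\cite[\S3]{Hara98}. Kawakami iterated it to prove extension theorems for
differential forms \cite{Kawakami22} and a Steenbrink-type vanishing up to
nilpotence \cite[Theorem~4.1]{Kawakami25}. These are the closest results we know
to Proposition~\ref{prop:cartier}. Our use of the idea differs in that the
cohomology groups need not vanish, and we show that a map between them does.
For the case $\delta=0$ of Proposition~\ref{prop:difference}, compare
\cite[Theorem~C]{Kawakami24}.

\section{Preliminaries}\label{sec:2}

Put $U=X\setminus E$. Cohomology is taken on $X$ unless another space is named.
Derivations and differentials are over $k$, and are continuous if $R$ is
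complete. The modules in Theorem~\ref{theorem:main} are $\mathfrak m$-power
torsion, so by flat base change they do not change when $R$ is completed.
By \cite[\S3]{Artin77} (or the classical equations if $p=0$) we may therefore
assume
$$
R=\bigl(k[x,y,z]/(f)\bigr)_{(x,y,z)},\qquad \tau=\dim_k R/(f_x,f_y,f_z).
$$
We use the standard facts that $H^1(\cO_X)=0$, that the resolution is crepant,
so that $\omega_X\cong\cO_X$, and that $E$ is a connected simple normal crossing
divisor with $E_i\cong\mathbb P^1$. The fibres of $X\to\Spec R$ have dimension
at most one, so $H^2$ of every coherent sheaf vanishes.

Local duality \cite[\S2]{Lipman78} says that, for $\cF$ locally free of finite
rank, cup product and the residue map give a perfect pairing of finite
dimensional spaces
\begin{equation}\label{eq:duality}
H^1_E(\cF)\times H^1(\cF^\vee\otimes\omega_X)
\longrightarrow H^2_E(\omega_X)\longrightarrow k .
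\end{equation}
Let $\iota_\cF:H^1_E(\cF)\to H^1(\cF)$ be the map which forgets supports. Its
image is the kernel of $H^1(\cF)\to H^1(U,\cF)$.
For $\xi\in H^1_E(\cF)$ and $\xi'\in H^1_E(\cF^\vee\otimes\omega_X)$ one has
$\iota(\xi)\cup\xi'=\xi\cup\xi'=\xi\cup\iota(\xi')$ in $H^2_E(\omega_X)$. Hence
\begin{equation}\label{eq:transpose}
\iota_\cF=0\quad\Longleftrightarrow\quad \iota_{\cF^\vee\otimes\omega_X}=0 .
\end{equation}

Contraction with a nowhere vanishing $2$-form identifies $\Theta_X$ with
$\Omega^1_X$ and $S_X$ with $\Omega^1_X(\log E)(-E)$. Thus
\begin{equation}\label{eq:selfdual}
S_X(E)\cong\Omega^1_X(\log E)=S_X^\vee ,
\end{equation}
and restriction of forms to the curves $E_i$ gives an exact sequence
\begin{equation}\label{eq:restriction}
0\to S_X\to\Omega^1_X\to\bigoplus_i\Omega^1_{E_i}\to0 .
\end{equation}
The numbers to be determined are
$$
a=\dim_kH^1(S_X),\quad b=\dim_kH^1_E(S_X),\quad
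q=\dim_kH^0(U,\Theta_X)/H^0(X,\Theta_X).
$$
The next lemma is well known; see \cite{Wahl75} and \cite[\S4]{LS14}.

\begin{lemma}\label{lemma:basic}
One has
$$
\dim_kH^1_E(S_X(E))=a,\quad \dim_kH^1(\Omega^1_X(\log E))=b,\quad
\dim_kH^1(\Omega^1_X)=\ell+a,
$$
and there is an exact sequence
\begin{equation}\label{eq:four}
0\to H^0(U,\Theta_X)/H^0(X,\Theta_X)\to H^1_E(S_X)
\stackrel{\iota}{\to}H^1(S_X)\to H^1(U,S_X).
\end{equation}
\end{lemma}

\begin{proof}
The first two equalities follow from \eqref{eq:duality} and
\eqref{eq:selfdual}. Since $H^0(\Omega^1_{E_i})=0$ and
$H^1(\Omega^1_{E_i})=k$, the sequence \eqref{eq:restriction} gives the third
equality and shows that $H^0(S_X)=H^0(\Theta_X)$. So \eqref{eq:four} is the
local cohomology sequence of $S_X$.
\end{proof}

\begin{proposition}\label{prop:sum}
One has $\tau=\ell+a+q$.
\end{proposition}

\begin{proof}
Take the projective closure of $\{f=0\}$ and resolve its singularities other
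than the origin $o$. This gives a projective surface $Y$, smooth outside $o$,
with $\cO_{Y,o}=R$. Let $\pi:\widetilde Y\to Y$ be its minimal resolution.

Let $V$ be $Y$ or $\widetilde Y$. It is a reduced local complete intersection in
a projective space, so its conormal sequence is a locally free resolution of
$\Omega^1_V$. The class of $\Omega^1_V$ is therefore dual to the virtual tangent
bundle $T$, which has rank $2$ and $c_1(T)=-K_V$.
The Riemann--Roch theorem for local complete intersections
\cite[Corollary~18.3.1]{Fulton98} states that
$\chi(\mathcal E)=\int_V\ch(\mathcal E)\td(T)$ for vector bundles $\mathcal E$.
With $c_i=c_i(T)$ it gives $\chi(\cO_V)=(c_1^2+c_2)/12$ and
$\chi(\Omega^1_V)=(c_1^2-5c_2)/6$, whence
$$
\chi(\Omega^1_V)=K_V^2-10\chi(\cO_V).
$$
As $K_{\widetilde Y}=\pi^*K_Y$ and $R\pi_*\cO_{\widetilde Y}=\cO_Y$, we obtain
$\chi(\Omega^1_{\widetilde Y})=\chi(\Omega^1_Y)$.

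We compare both sides with the reflexive hull $\mathcal G$ of $\Omega^1_Y$,
whose stalk at $o$ is $H^0(U,\Omega^1_X)$.
The subsheaf $\pi_*\Omega^1_{\widetilde Y}\subset\mathcal G$ has colength $q$,
and $R^1\pi_*\Omega^1_{\widetilde Y}$ has length $\ell+a$. So
$$
\chi(\Omega^1_{\widetilde Y})=\chi(\mathcal G)-q-\ell-a .
$$
The kernel and cokernel of $\Omega^1_Y\to\mathcal G$ are
$H^0_{\mathfrak m}(\Omega^1_R)$ and $H^1_{\mathfrak m}(\Omega^1_R)$. The exact
sequence
$$
0\to R\xrightarrow{(f_x,f_y,f_z)}R^3\to\Omega^1_R\to0
$$
shows that the former is zero, and that the latter is the submodule of
$H^2_{\mathfrak m}(R)$ killed by $(f_x,f_y,f_z)$. Since $R$ is Gorenstein,
$H^2_{\mathfrak m}(R)$ is the injective hull of $k$, and this submodule has
length $\tau$ by Matlis duality. Therefore
$\chi(\Omega^1_Y)=\chi(\mathcal G)-\tau$, and the assertion follows.
\end{proof}

\section{Comparison of $H^1(S_X)$ and $H^1_E(S_X)$}\label{sec:3}

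For $p>0$ let $F$ be the absolute Frobenius of $X$, and let
$\mathcal B^i\subset\mathcal Z^i\subset F_*\Omega^i_X(\log E)$ be the coherent
sheaves of boundaries and cycles of the logarithmic de Rham complex.
The Cartier operator $C$ is defined on closed rational forms and kills exact
ones. We need two classical properties of it. It induces exact sequences
\cite[Theorem~7.2]{Katz70}
\begin{equation}\label{eq:cartier}
0\to\mathcal B^i\to\mathcal Z^i\stackrel{C}{\to}\Omega^i_X(\log E)\to0 ,
\end{equation}
and for a closed rational $1$-form $\eta$ and a derivation $D$ it satisfies
Cartier's formula \cite[\S7.1]{Katz72}
\begin{equation}\label{eq:formula}
\langle C\eta,D\rangle^p=\langle\eta,D^p\rangle-D^{p-1}\langle\eta,D\rangle .
\end{equation}

For $m\geq0$, say that a form has \emph{order at most $m$} if it is a section of
$\Omega^i_X(\log E)(mE)$, and call it \emph{logarithmic} if it has order at most
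$0$. The exterior derivative does not increase the order.

\begin{lemma}\label{lemma:pole}
Let $p>0$. If a closed $1$-form $\eta$ has order at most $m$, then $C\eta$ has
order at most $\lfloor m/p\rfloor$.
\end{lemma}

\begin{proof}
Let $D$ be a local section of $S_X$. Then $D^p$ is also one, and $D$ preserves
$\cO_X(mE)$. So the right side of \eqref{eq:formula} lies in $\cO_X(mE)$, and
$\langle C\eta,D\rangle$ lies in $\cO_X(\lfloor m/p\rfloor E)$. This suffices
because $\Omega^1_X(\log E)=S_X^\vee$.
\end{proof}

\begin{proposition}\label{prop:cartier}
Let $p>0$. Then $H^1(\Omega^1_X(\log E))\to H^1(U,\Omega^1_X)$ is injective.
\end{proposition}

\begin{proof}
The vanishing $H^1(\cO_X)=0$ has two consequences.
First, $H^1(\mathcal B^1)=0$, by the sequence
$0\to\cO_X\to F_*\cO_X\to\mathcal B^1\to0$.
Second, $H^1(\cO_X(-E))=0$, because $H^0(\cO_X)\to H^0(\cO_E)=k$ is onto. By
\eqref{eq:duality} this means $H^1_E(\Omega^2_X(\log E))=0$. Since
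$\Omega^2_X(\log E)(mE)$ has no nonzero section supported on $E$, it follows that
\begin{equation}\label{eq:twoforms}
H^0\bigl(\Omega^2_X(\log E)(mE)\big/\Omega^2_X(\log E)\bigr)=0
\qquad(m\geq0).
\end{equation}

Fix a finite affine open cover $\{V_\lambda\}$ of $X$. A class $\gamma$ in the
kernel is represented by a \v Cech cocycle of logarithmic forms of the shape
$(\eta_\lambda-\eta_\mu)$, where each $\eta_\lambda$ is a $1$-form on
$V_\lambda$ of order at most some $m$. We show by induction on $m$ that every
class of this shape is zero. This is clear for $m=0$, so let $m>0$.

The forms $d\eta_\lambda$ have order at most $m$ and logarithmic differences. By
\eqref{eq:twoforms} they are themselves logarithmic. They are killed by $C$, so
by \eqref{eq:cartier} they are sections of $\mathcal B^2$. As $V_\lambda$ is
affine, $d\eta_\lambda=d\alpha_\lambda$ for a logarithmic $1$-form
$\alpha_\lambda$ on $V_\lambda$. Replacing $\eta_\lambda$ by
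$\eta_\lambda-\alpha_\lambda$ changes neither $\gamma$ nor the bound $m$. So we
may assume that each $\eta_\lambda$ is closed.

Now $(\eta_\lambda-\eta_\mu)$ defines a class $\zeta\in H^1(\mathcal Z^1)$, which
maps to $\gamma$ under the inclusion of closed forms. The class
$C\zeta\in H^1(\Omega^1_X(\log E))$ is represented by
$(C\eta_\lambda-C\eta_\mu)$, and $C\eta_\lambda$ has order at most
$\lfloor m/p\rfloor<m$ by Lemma~\ref{lemma:pole}. Hence $C\zeta=0$ by induction.
Since $H^1(\mathcal B^1)=0$, the sequence \eqref{eq:cartier} gives $\zeta=0$,
and so $\gamma=0$.
\end{proof}

The last step is valid in every characteristic.

\begin{proposition}\label{prop:difference}
If $\iota_{S_X}=0$, then $b=a+\delta$.
\end{proposition}

\begin{proof}
Let $c:k^\ell\to H^1(\Omega^1_X)$ be the connecting map of the residue sequence
$$
0\to\Omega^1_X\to\Omega^1_X(\log E)\to\bigoplus_i\cO_{E_i}\to0 .
$$
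As $H^1(\cO_{E_i})=0$, its cokernel is $H^1(\Omega^1_X(\log E))$. So
Lemma~\ref{lemma:basic} gives $b=\ell+a-\rank c$, and we must show
$\rank c=\ell-\delta$.

The sequence \eqref{eq:restriction} yields a commutative diagram with exact rows
$$
\begin{array}{ccccc}
H^1_E(S_X)&\longrightarrow&H^1_E(\Omega^1_X)&\longrightarrow&
\bigoplus_jH^1(\Omega^1_{E_j})\\[2pt]
\downarrow{\scriptstyle 0}&&\downarrow{\scriptstyle\iota}&&\|\\[2pt]
H^1(S_X)&\longrightarrow&H^1(\Omega^1_X)&\stackrel{\rho}{\longrightarrow}&
\bigoplus_jH^1(\Omega^1_{E_j}).
\end{array}
$$
It shows that $\rho$ is injective on the image of $\iota$. This image contains
the image of $c$, because the sheaves $\cO_{E_i}$ are supported on $E$. Thus
$\rank c=\rank(\rho\circ c)$. Up to a common sign, $c$ sends the $i$-th basis
vector to the Chern class of $\cO_X(E_i)$, whose restriction to $E_j$ is
$E_i\cdot E_j\in k=H^1(\Omega^1_{E_j})$. So $\rho\circ c$ is given by the matrix
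$\pm(E_i\cdot E_j)$, of rank $\ell-\delta$.
\end{proof}

\section{Proof of the main theorem}\label{sec:4}

\begin{theorem}\label{theorem:main}
For every rational double point, in every characteristic, the following hold.
\begin{itemize}
\item[{\rm i)}] The restriction $H^1(S_X)\to H^1(X\setminus E,S_X)$ is
injective.
\item[{\rm ii)}] $\dim_kH^1_E(S_X(E))=(\tau-\ell-\delta)/2$.
\item[{\rm iii)}] The natural map
$H^0(X\setminus E,\Theta_X)/H^0(X,\Theta_X)\to H^1_E(S_X)$ is an isomorphism,
and both sides have dimension $(\tau-\ell+\delta)/2$.
\end{itemize}
\end{theorem}

\begin{proof}
We claim that $\iota_{S_X}=0$. If $p>0$, Proposition~\ref{prop:cartier} says
that $\iota_{S_X^\vee}=0$, and \eqref{eq:transpose} applies. If $p=0$, then
$\tau=\ell$ for the classical equations, so $H^1(S_X)=0$ by
Proposition~\ref{prop:sum}.

By \eqref{eq:four}, the claim gives i) and the isomorphism in iii). In
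particular $q=b$. Propositions~\ref{prop:sum} and~\ref{prop:difference} now read
$$
b+a=\tau-\ell,\qquad b-a=\delta .
$$
Together with $\dim_kH^1_E(S_X(E))=a$, this proves the two formulas.
\end{proof}

It remains to insert numbers. The Tjurina numbers are listed in
\cite[\S3]{Artin77}, whose notation we follow. The integer $\delta$ equals
$\dim_k(G\otimes_{\mathbb Z}k)$, where $G$ is the cokernel of the Cartan matrix,
that is, the weight lattice modulo the root lattice:
$$
\begin{array}{c|cccccc}
 &A_n&D_{2n}&D_{2n+1}&E_6&E_7&E_8\\ \hline
G&\mathbb Z/(n+1)&(\mathbb Z/2)^2&\mathbb Z/4&\mathbb Z/3&\mathbb Z/2&0
\end{array}
$$

\begin{theorem}[Hirokado]\label{theorem:odd}
Let $p\neq2$.
\begin{itemize}
\item[{\rm i)}] The restriction $H^1(S_X)\to H^1(X\setminus E,S_X)$ is
injective.
\item[{\rm ii)}] The dimension of $H^1_E(S_X(E))$ is
$$
\begin{cases}
2&\text{for }E_8^0\text{ in }p=3,\\
1&\text{for }E_6^0,E_7^0,E_8^1\text{ in }p=3\text{ and }E_8^0\text{ in }p=5,\\
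0&\text{otherwise.}
\end{cases}
$$
\item[{\rm iii)}] The space
$H^0(X\setminus E,\Theta_X)/H^0(X,\Theta_X)$ is isomorphic to $H^1_E(S_X)$, and
its dimension is
$$
\begin{cases}
2&\text{for }E_6^0,E_8^0\text{ in }p=3,\\
1&\text{for }E_6^1,E_7^0,E_8^1\text{ in }p=3\text{ and }E_8^0\text{ in }p=5,\\
1&\text{for }A_n\text{ with }p\mid n+1,\\
0&\text{otherwise.}
\end{cases}
$$
\end{itemize}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{theorem:main}. If $p$ is very good, then $\tau=\ell$ and
$\delta=0$, so $a=b=0$. The other cases are as follows, with
$a=(\tau-\ell-\delta)/2$ and $b=a+\delta$.
$$
\begin{array}{ll|ccc|cc}
 & &\ell&\tau&\delta&a&b\\ \hline
p\mid n+1&A_n&n&n+1&1&0&1\\
p=3&E_6^r\ (r=0,1)&6&9-2r&1&1-r&2-r\\
p=3&E_7^r\ (r=0,1)&7&9-2r&0&1-r&1-r\\
p=3&E_8^r\ (r=0,1,2)&8&12-2r&0&2-r&2-r\\
p=5&E_8^r\ (r=0,1)&8&10-2r&0&1-r&1-r
\end{array}
$$
These are the asserted values.
\end{proof}

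\begin{remark}
The proof of Proposition~\ref{prop:cartier} does not use
$\omega_X\cong\cO_X$, and it applies to the minimal resolution of any rational
surface singularity in characteristic $p>0$. The triviality of $\omega_X$ is
needed to pass from there to $S_X$, so we make no claim about Wahl's question
for other rational singularities.
\end{remark}

\section{Characteristic $2$}\label{sec:5}

Theorem~\ref{theorem:main} already covers $p=2$, and only the numbers change.

\begin{theorem}[Hirokado]\label{theorem:two}
Let $p=2$.
\begin{itemize}
\item[{\rm i)}] The restriction $H^1(S_X)\to H^1(X\setminus E,S_X)$ is
injective.
\item[{\rm ii)}] The dimension of $H^1_E(S_X(E))$ is the number $a$ in the table
below.
\item[{\rm iii)}] The space
$H^0(X\setminus E,\Theta_X)/H^0(X,\Theta_X)$ is isomorphic to $H^1_E(S_X)$, and
its dimension is the number $b$ in the table below.
\end{itemize}
$$
\begin{array}{ll|ccc|cc}
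 & &\ell&\tau&\delta&a&b\\ \hline
A_n&n\text{ even}&n&n&0&0&0\\
A_n&n\text{ odd}&n&n+1&1&0&1\\
D_{2n}^r&0\leq r\leq n-1&2n&4n-2r&2&n-1-r&n+1-r\\
D_{2n+1}^r&0\leq r\leq n-1&2n+1&4n-2r&1&n-1-r&n-r\\
E_6^r&0\leq r\leq1&6&8-2r&0&1-r&1-r\\
E_7^r&0\leq r\leq3&7&14-2r&1&3-r&4-r\\
E_8^r&0\leq r\leq4&8&16-2r&0&4-r&4-r
\end{array}
$$
\end{theorem}

\begin{proof}
The rows and the column $\tau$ are Artin's list for $p=2$, and $\delta$ is read
off from the groups $G$ of Section~\ref{sec:4}. Theorem~\ref{theorem:main} gives
i), the isomorphism in iii), and the last two columns.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Artin74}
M.~Artin, \emph{Algebraic construction of Brieskorn's resolutions},
J. Algebra \textbf{29} (1974), 330--348.

\bibitem{Artin77}
M.~Artin, \emph{Coverings of the rational double points in characteristic $p$},
Complex Analysis and Algebraic Geometry, Iwanami Shoten, Tokyo, 1977, 11--22.

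\bibitem{Fulton98}
W.~Fulton, \emph{Intersection Theory}, 2nd ed., Springer, Berlin, 1998.

\bibitem{Hara98}
N.~Hara, \emph{A characterization of rational singularities in terms of
injectivity of Frobenius maps}, Amer. J. Math. \textbf{120} (1998), 981--996.

\bibitem{Hirokado19}
M.~Hirokado, \emph{Further evaluation of Wahl vanishing theorems for surface
singularities in characteristic $p$}, Michigan Math. J. \textbf{68} (2019),
621--636; arXiv:1707.04971.

\bibitem{Katz70}
N.~M.~Katz, \emph{Nilpotent connections and the monodromy theorem: applications
of a result of Turrittin}, Publ. Math. IH\'ES \textbf{39} (1970), 175--232.

\bibitem{Katz72}
N.~M.~Katz, \emph{Algebraic solutions of differential equations ($p$-curvature
and the Hodge filtration)}, Invent. Math. \textbf{18} (1972), 1--118.

\bibitem{Kawakami22}
T.~Kawakami, \emph{Extendability of differential forms via Cartier operators},
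arXiv:2207.13967.

\bibitem{Kawakami24}
T.~Kawakami, \emph{Steenbrink-type vanishing for surfaces in positive
characteristic}, arXiv:2402.08153.

\bibitem{Kawakami25}
T.~Kawakami, \emph{On Steenbrink vanishing for rational singularities in
positive characteristic}, arXiv:2507.04838.

\bibitem{Laufer77}
H.~B.~Laufer, \emph{On $\mu$ for surface singularities}, Proc. Sympos. Pure
Math. \textbf{30}, Part 1, Amer. Math. Soc., 1977, 45--49.

\bibitem{LS14}
C.~Liedtke and M.~Satriano, \emph{On the birational nature of lifting},
Adv. Math. \textbf{254} (2014), 118--137.

\bibitem{Lipman78}
J.~Lipman, \emph{Desingularization of two-dimensional schemes},
Ann. of Math. \textbf{107} (1978), 151--207.

\bibitem{MS22}
G.~Martin and C.~Stadlmayr, \emph{RDP del Pezzo surfaces with global vector
fields in odd characteristic}, arXiv:2203.09506.

\bibitem{Wahl75}
J.~Wahl, \emph{Vanishing theorems for resolutions of surface singularities},
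Invent. Math. \textbf{31} (1975), 17--41.

\bibitem{Wahl81}
J.~Wahl, \emph{Smoothings of normal surface singularities},
Topology \textbf{20} (1981), 219--246.

\end{thebibliography}

\end{document}
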